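# A short proof of the vanishing and syzygy theorems for K3 surfaces and Fano varieties

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the theorems of Gallego and Purnaprajna on the cohomology of kernel bundles and on the higher syzygies of K3 surfaces and Fano varieties. They all follow from one elementary lemma on projective space and the classical shape of the resolution of a canonical curve.

## 1. Introduction

The purpose of this article is to reprove, at full strength, the vanishing theorems of Gallego and Purnaprajna [GP1] and their consequences for syzygies. We work over $\mathbf C$ and quote [GP1] by the numbering of its arXiv version.

The proof matches two bounds of the same slope. On projective space, the twist needed to kill $H^j$ of a tensor product of kernel bundles drops by *two* each time $j$ goes up by one, which is twice the rate given by Castelnuovo–Mumford regularity. This pays for the $i$-th syzygies of a canonical curve, which have degree at most $2i$ under Petri's hypothesis.

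The subject begins with the results of Mayer [M] and Saint-Donat [StD] on normal generation and normal presentation of K3 surfaces, and those of Iskovskih [I] on Fano threefolds. Their extension to higher syzygies is phrased as follows. For a globally generated line bundle $L$ on a projective variety $X$, put
$$S=\operatorname{Sym}H^0(L),\qquad R(L)=\bigoplus_{m\ge0}H^0(L^m),$$
and let $F_\bullet$ be the minimal graded free resolution of $R(L)$ over $S$. Then $L$ *satisfies $N_p$* if $F_0=S$ and $F_i$ is generated in degree $i+1$ for $1\le i\le p$. Equivalently, $\operatorname{Tor}_i^S(R(L),\mathbf C)_{i+j}=0$ for $0\le i\le p$ and $j\ge2$.

Let $X$ be a K3 surface, or a Fano $n$-fold with $K_X=L^{2-n}$, and let $C$ be a general curve section of $(X,L)$, of genus $g$. Consider the hypotheses

* **(A)** $C$ is non-hyperelliptic and $g\ge4$;
* **(B)** $C$ is neither hyperelliptic, trigonal nor a plane quintic, and $g\ge5$.

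The main theorem of [GP1] says that $L^{p+1}$ satisfies $N_p$ under (A), and that $L^p$ satisfies $N_p$ under (B). We prove it as Theorems 5.1 and 6.1. Like its authors, we do not require $L$ to be ample on a K3 surface.

The original proof uses the theorem of Paranjape and Ramanan [PR] on the stability of the kernel bundle of $K_C$, the semistability of tensor products, and a series of nested inductions. Later work offers three other routes.

* Arguments using only the regularity of $\mathcal O_X$ ([GP2], [HSS], and recently [D]) are short. Here, like [EL], they need a power at least $p+2$.
* Agostini, Küronya and Lozovanu [AKL] obtain sharper results for ample bundles on K3 surfaces. They rely on the solution of Green's conjecture for curves on such surfaces.
* Closest to this article, Park [P] and Bruns, Conca and Römer [BCR] transfer Green's theorem on Veronese embeddings [G] from projective space to its subvarieties. For very ample $L$, Park's theorem gives $N_d$ for $L^d$ when $d\ge4$. Theorem 5.2 of [BCR], combined with the degree bounds recalled in Section 2, gives $N_d$, and even $N_{d+1}$, for $d\ge3$ under (A) and $d\ge2$ under (B).

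The last route is the shortest we know of in the literature. Beyond Section 2, it needs Green's theorem, the linear resolution of Veronese modules and a comparison of resolutions over different rings. It does not address the vanishing theorems of [GP1]. We take from [P] and [BCR] the idea of working on the ambient space, and from [BCR] the idea of measuring a resolution by its slope.

Our contribution is the range of vanishing in Lemma 3.1. That lemma and one diagram chase replace the three ingredients just listed, and give the vanishing theorems as well. About curves we use only duality and the theorems of Noether and Petri, from which [GP1] also starts. Neither stability nor the Koszul property of canonical rings is needed. The vanishing theorems are stated in Sections 4 and 6.

## 2. Normal generation and degrees of syzygies on K3 surfaces

This section collects the classical facts we need. From now on we set
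$$e=1\ \text{ under (A)},\qquad e=0\ \text{ under (B)}.$$

Let $C$ be a smooth non-hyperelliptic curve. Noether's theorem says that $T=\operatorname{Sym}H^0(K_C)$ maps onto $R(K_C)$. Petri's theorem says that under (B) the kernel is generated by quadrics. For both see [ACGH, Ch. III]. The duality used next is also standard [E, Ch. 9].

**Lemma 2.1.** *Let $C$ satisfy (A) or (B), and let $G_\bullet$ be the minimal resolution of $R(K_C)$ over $T$. Then $G_0=T$, and every summand $T(-t)$ of $G_i$ has $t\le\min(2i+e,\,g+1)$.*

**Proof.** Noether's theorem gives $G_0=T$. The kernel of $T\to R(K_C)$ contains no linear forms, so $t\ge i+1$ for $i\ge1$.

The ring $R(K_C)$ is Cohen–Macaulay of codimension $g-2$, with canonical module $R(K_C)(1)$. Hence $G_\bullet$ has length $g-2$ and
$$G_i^*(-g-1)\cong G_{g-2-i}.$$
It follows that $t=g+1$ for $i=g-2$, and that $t\le i+2$ for $1\le i\le g-3$. In particular $t\le g+1$ always.

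For $i=g-2$, the inequality $t\le 2i+e$ reads $g\ge5-e$, which is assumed. For $1\le i\le g-3$ we have $i+2\le2i+e$ unless $i=1$ and $e=0$. In that case $t=2$ by Petri's theorem. $\square$

**Remark 2.2.** Let $L$ be globally generated on a smooth projective variety $X$, with $H^1(L^m)=0$ for all $m\ge0$. Let $s\in H^0(L)$ define a smooth irreducible divisor $Y$. The sequences $0\to L^{m-1}\to L^m\to L^m|_Y\to0$ give $R(L|_Y)=R(L)/sR(L)$. Since $s$ is a nonzerodivisor on $S$ and on $R(L)$, the complex $F_\bullet/sF_\bullet$ is the minimal resolution of $R(L|_Y)$ over $S/sS=\operatorname{Sym}H^0(L|_Y)$. So $R(L)$ and $R(L|_Y)$ have the same graded Betti numbers.

To check the hypothesis of this remark we use Kawamata–Viehweg vanishing: $H^j(K_X\otimes B)=0$ for $j>0$ if $B$ is nef and big [La, Theorem 4.3.1].

**Proposition 2.3.** *Let $L$ be a globally generated line bundle on a K3 surface, and let $r=h^0(L)-1$. Suppose that the general $C\in|L|$ is a smooth irreducible curve satisfying (A) or (B). Then $H^1(L^m)=0$ for $m\ge0$, and*
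$$F_0=S,\quad\text{and every summand }S(-t)\text{ of }F_i\text{ has }t\le\min(2i+e,\,r+1).\tag{$*$}$$

**Proof.** The bundle $L$ is nef, and it is big because $C^2=2g-2>0$. So $H^1(L^m)=0$ for $m\ge1$. The case $m=0$ is part of the definition of a K3 surface. Since $L|_C=K_C$, we have $r=g$, and $(*)$ follows from Remark 2.2 and Lemma 2.1. $\square$

## 3. Two general lemmas

This section contains the whole argument, and does not involve K3 surfaces. For a globally generated line bundle $B$, the kernel bundle $M_B$ is defined by
$$0\to M_B\to H^0(B)\otimes\mathcal O\to B\to0.\tag{3.0}$$

We use Mumford's theorem ([Mu, Lecture 14], [La, Theorem 1.8.3]). It says that if a coherent sheaf $E$ on $\mathbf P^r$ is *$q$-regular*, meaning that $H^j(E(q-j))=0$ for $1\le j\le r$, then
$$H^0(\mathcal O(d))\otimes H^0(E(m))\to H^0(E(m+d))$$
is onto for all $m\ge q$ and $d\ge0$. Using it to add one kernel bundle at a time is a familiar device (see [GP2], [HSS]). We apply that device to a stronger induction hypothesis, with $2j$ in place of $j$.

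**Lemma 3.1.** *On $\mathbf P^r$, let $E=M_{\mathcal O(d_1)}\otimes\cdots\otimes M_{\mathcal O(d_q)}$, where $q\ge0$ and $d_1,\dots,d_q\ge1$. Then*
$$H^j(E(m))=0\quad\text{whenever}\quad j\ge1,\quad m\ge-r,\quad m+2j>q.$$

**Proof.** We use induction on $q$. For $q=0$ we have $E=\mathcal O$ and the claim is clear. Assume the claim for $E$. Taking $m=q-j$ with $1\le j\le r$ shows that $E$ is $q$-regular.

Let $d\ge1$ and $S_d=H^0(\mathcal O(d))$. Suppose that $j\ge1$, $m\ge-r$ and $m+2j>q+1$. From (3.0) we get the exact sequence
$$S_d\otimes H^{j-1}(E(m))\xrightarrow{\ \mu\ }H^{j-1}(E(m+d))\to H^j(M_{\mathcal O(d)}\otimes E(m))\to S_d\otimes H^j(E(m)).$$
The group on the right is zero by the claim for $E$, so it remains to see that $\mu$ is onto.

If $j=1$, then $m\ge q$ and Mumford's theorem applies. If $j\ge2$, the target of $\mu$ is zero by the claim for $E$, because
$$(m+d)+2(j-1)\ge m+2j-1>q.\qquad\square$$

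**Lemma 3.2.** *Let $L$ be a globally generated line bundle on a projective variety $X$, and let $r=h^0(L)-1$. Assume that $H^1(L^m)=0$ for $m\gg0$ and that $(*)$ holds. Then for all $d_1,\dots,d_q\ge1$,*
$$H^1(M_{L^{d_1}}\otimes\cdots\otimes M_{L^{d_q}}\otimes L^k)=0\quad\text{for }k\ge\max(1,\,q-1+e).$$

**Proof.** Let $\varphi:X\to\mathbf P^r$ be the morphism given by $L$, and let $E$ be as in Lemma 3.1.

Since $F_0=S$, the map $S_d\to H^0(L^d)$ is onto. Choosing a complement to its kernel $I_d$ gives
$$\varphi^*M_{\mathcal O(d)}=\ker(S_d\otimes\mathcal O_X\to L^d)\cong M_{L^d}\oplus(I_d\otimes\mathcal O_X).$$
So the group in the statement is a direct summand of $H^1(X,\varphi^*(E(k)))$.

For $m\gg0$ the sheaf $(R^1\varphi_*\mathcal O_X)(m)$ is globally generated, and its space of sections is $H^1(L^m)=0$. Thus $R^1\varphi_*\mathcal O_X=0$. The Leray sequence and the projection formula now give
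$$H^1(X,\varphi^*(E(k)))=H^1(\mathbf P^r,\,E(k)\otimes\varphi_*\mathcal O_X).$$

Sheafify $F_\bullet$ and tensor with the vector bundle $E(k)$. This yields a finite resolution of $E(k)\otimes\varphi_*\mathcal O_X$. Its $i$-th term is a sum of bundles $E(k-t)$ with $t\le\min(2i+e,r+1)$. For these,
$$k-t\ge-r\qquad\text{and}\qquad(k-t)+2(i+1)\ge k-e+2>q.$$
By Lemma 3.1, the $i$-th term has $H^{i+1}=0$ for every $i\ge0$. Cutting the resolution into short exact sequences, we conclude that $H^1(E(k)\otimes\varphi_*\mathcal O_X)=0$. $\square$

## 4. The vanishing theorem on K3 surfaces

We now combine the two preceding sections. The following statement contains Theorem 4.1, Lemma 4.5 and Theorem 4.6 of [GP1].

**Theorem 4.1.** *Let $L$ be a globally generated line bundle on a K3 surface $X$, and suppose that the general $C\in|L|$ is a smooth irreducible curve. Let $q\ge1$ and $d_1,\dots,d_q\ge1$. Then*
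$$H^1(M_{L^{d_1}}\otimes\cdots\otimes M_{L^{d_q}}\otimes L^k)=0$$
*for all $k\ge q$ if $C$ satisfies (A), and for all $k\ge q-1$ if $C$ satisfies (B).*

**Proof.** For $k\ge1$, apply Proposition 2.3 and Lemma 3.2. If $k=0$, then $q=1$, and $H^1(M_{L^{d_1}})=0$ follows from (3.0) and $H^1(\mathcal O_X)=0$. $\square$

## 5. Property $N_p$ on K3 surfaces

We pass from vanishing to syzygies by the usual criterion of Green and Lazarsfeld ([G], [GL]). We recall its proof to make clear that ampleness plays no role. The result contains Theorems 5.1 and 5.2 of [GP1].

**Theorem 5.1.** *Let $X$, $L$ and $C$ be as in Theorem 4.1.*

1. *If $C$ satisfies (A), then $L^d$ satisfies $N_p$ for all $d\ge p+1\ge1$.*
2. *If $C$ satisfies (B), then $L^d$ satisfies $N_p$ for all $d\ge p\ge1$.*

**Proof.** Put $B=L^d$ and $V=H^0(B)$. Let $0\le i\le p$ and $j\ge2$. The Koszul complex identifies $\operatorname{Tor}_i^{\operatorname{Sym}V}(R(B),\mathbf C)_{i+j}$ with the cokernel of
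$$\textstyle\bigwedge^{i+1}V\otimes H^0(B^{j-1})\to H^0(\bigwedge^iM_B\otimes B^j).$$
By the exact sequence
$$\textstyle0\to\bigwedge^{i+1}M_B\to\bigwedge^{i+1}V\otimes\mathcal O_X\to\bigwedge^iM_B\otimes B\to0,$$
this cokernel embeds in $H^1(\bigwedge^{i+1}M_B\otimes B^{j-1})$. In characteristic zero the latter is a direct summand of $H^1(M_B^{\otimes(i+1)}\otimes L^{d(j-1)})$. That group vanishes by Theorem 4.1 with $q=i+1$, since $d(j-1)\ge d\ge p+e\ge q-1+e$. $\square$

## 6. Vanishing and syzygies on Fano varieties

In higher dimension only the hypotheses of Lemma 3.2 have to be checked.

**Theorem 6.1.** *Let $X$ be a smooth projective variety of dimension $n\ge3$, and let $L$ be a big and globally generated line bundle with $K_X=L^{2-n}$. Let $C$ be the intersection of $n-1$ general members of $|L|$. Then the conclusions of Theorems 4.1 and 5.1 hold for $X$, $L$ and $C$. In particular, $L^{p+1}$ satisfies $N_p$ for $p\ge0$ under (A), and $L^p$ satisfies $N_p$ for $p\ge1$ under (B).*

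**Proof.** Let $X=X_n\supset\cdots\supset X_1=C$ be the successive intersections. They are smooth and irreducible by Bertini's theorem, and $K_{X_i}=L^{2-i}|_{X_i}$ by adjunction. Kawamata–Viehweg vanishing gives $H^1(X_i,L^m)=0$ for $i\ge3$ and $m\ge0$.

The surface $X_2$ has trivial canonical bundle. The group $H^1(\mathcal O_{X_2})$ lies between $H^1(\mathcal O_{X_3})=0$ and its Serre dual $H^2(X_3,L^{-1})$, so $X_2$ is a K3 surface.

By Proposition 2.3, $(*)$ holds on $X_2$. By Remark 2.2, passing from $X_2$ to $X$ preserves the graded Betti numbers and increases $r$. Hence $(*)$ holds on $X$, and Lemma 3.2 applies. The proofs of Theorems 4.1 and 5.1 used only the conclusion of that lemma and $H^1(\mathcal O_X)=0$. $\square$

If $L$ is very ample, then so is $K_C=L|_C$, and $C$ is automatically non-hyperelliptic. Theorem 6.1 therefore contains Theorems 6.6, 6.7, 6.8, 6.13 and 6.14 of [GP1]. Since it allows every power $d\ge p+e$, it also covers all ample bundles when $L$ generates $\operatorname{Pic}X$.
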